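# Polylogarithmic Clustering and Optimal Deterministic Broadcast in Wireless Ad Hoc Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic distributed algorithms in the uniform-power SINR model without coordinates or carrier sensing. Let $N$ be the range of identifiers, $\Delta$ the density, $D$ the diameter and $\alpha>2$ the path loss. Jurdziński, Kowalski, Różański and Stachowiak solved clustering and local broadcast in $O(\Delta\log N\log^*N)$ rounds. They placed global broadcast between $\Omega(D\Delta^{1-1/\alpha}+\Delta)$ and $O(D(\Delta+\log^*N)\log N)$.

We compute the same clustering in $O(\log^4\Delta\log N)$ rounds and prove that $\Omega(\log\Delta\log N)$ rounds are necessary. We then show that local broadcast has complexity $\Theta(\Delta\log N/\log\Delta)$ over the whole range of densities. Finally, we solve global broadcast in $O\big((D\Delta^{1-1/\alpha}+\Delta)(1+\Delta^{-1/12}\log N)\big)$ rounds. This matches the known lower bound up to a constant factor when $\Delta\ge\log^{12}N$.

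## 1 Introduction

A wireless node without coordinates or signal measurements cannot tell how far away a sender is. Without random bits, it also has no direct way to thin out a crowd of transmitters. Jurdziński, Kowalski, Różański and Stachowiak [1] showed that such nodes can still cluster a network, in time nearly linear in its density, and derived broadcast algorithms from the clustering. They left the complexity of global broadcast open.

We show that clustering is exponentially cheaper in terms of the density. It can therefore be called many times as a subroutine, and this leads to optimal broadcast algorithms.

### 1.1 The Network Model

We use the model of [1]. Nodes occupy distinct points of the plane and work in synchronous rounds. In each round a node either listens or transmits $O(\log N)$ bits. All nodes use the same power, the path loss is $\alpha>2$, and the threshold is $\beta>1$. With the transmission range scaled to $1$, a listener $u$ *hears* a member $v$ of the set $\mathcal T$ of transmitters exactly when

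$$d(u,v)^{-\alpha}\ \ge\ 1+\beta\sum_{w\in\mathcal T\setminus\{v\}}d(u,w)^{-\alpha}.\tag{1}$$

A node that hears nobody gets no other feedback.

**Communication graph.** Fix $\varepsilon\in(0,1)$. Two nodes are *neighbors* if their distance is at most $1-\varepsilon$. The *density* of a set is the largest number of its nodes in a unit ball. The density of the network and its maximum degree have the same order.

**Knowledge of nodes.** Nodes have distinct IDs in $[N]$. They know $N$, the model parameters, and an upper bound $\Delta$ on the density, with $4\le\Delta\le N$. For global broadcast the graph is connected, and a bound $D$ on its diameter is known. Hidden constants depend on $\alpha,\beta,\varepsilon$.

**Problems.** The first two problems start with all nodes awake.

- *Clustering* (the $1$-clustering of [1]): choose centers at mutual distance at least $1-\varepsilon$, so that every node knows a center within distance $1$.
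- *Local broadcast*: every node must be heard, with its own message, by all its neighbors.
- *Global broadcast*: a source must deliver its message to all nodes. Every other node is silent until it first hears a message, which *wakes* it.

### 1.2 Related Work

Randomized local broadcast takes $O(\Delta\log n)$ rounds in an $n$-node network [4], and $O(\Delta+\log n\log\log n)$ rounds with free feedback [5]. Randomized global broadcast takes $O(D\log^2n)$ rounds [8]. Halldórsson and Tonoyan [6, 7] infer distances from failed receptions. This gives randomized algorithms for many problems that are optimal up to polylogarithmic preprocessing.

With coordinates, deterministic local broadcast takes $O(\Delta\log^3n)$ rounds [3] and deterministic global broadcast takes $O(D\log^2n)$ rounds [2]. Moses and Vaya [12] work without coordinates in the different model of weak devices and weak links. For the present model, the best previous bounds known to us are those of [1].

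| Problem | Bound | Previous [1] | This work |
|---|---|---|---|
| Clustering | upper | $O(\Delta\log N\log^*N)$ | $O(\log^4\Delta\log N)$ |
| Clustering | lower | none stated | $\Omega(\log\Delta\log N)$ |
| Local broadcast | upper | $O(\Delta\log N\log^*N)$ | $O(\Delta\log N/\log\Delta)$ |
| Local broadcast | lower | $\Omega(\Delta)$ | $\Omega(\Delta\log N/\log\Delta)$ |
| Global broadcast | upper | $O(D(\Delta+\log^*N)\log N)$ | $O(\lambda(D\Delta^{1-1/\alpha}+\Delta))$ |
| Global broadcast | lower | $\Omega(D\Delta^{1-1/\alpha}+\Delta)$ | unchanged |

Here and below,
$$\lambda=1+\Delta^{-1/12}\log N.$$
The last row is Theorem 6 of the arXiv version of [1]. It holds for all deterministic algorithms when $N=\Omega(D\Delta)$ and $\varepsilon$ is small enough.

### 1.3 Our Contribution

Theorems 1 and 5 determine the complexity of clustering up to a factor $\log^3\Delta$. In single-hop networks, where clustering amounts to leader election, they give the tight bound $\Theta(\log\Delta\log N)$.

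Theorems 3 and 6 determine the complexity of local broadcast up to a constant factor. In particular, it is $\Theta(\Delta)$ when $\Delta=N^{\Omega(1)}$.

Theorem 4 removes the polynomial gap for global broadcast. Under the hypotheses of the lower bound of [1], the complexity is $\Theta(D\Delta^{1-1/\alpha}+\Delta)$ for $\Delta\ge\log^{12}N$. For smaller densities the remaining gap is $O(\log N)$.

As in [1], the transmission schedules come from the probabilistic method and are fixed in advance.

### 1.4 High Level Description of Our Technique

**Clustering.** We repeatedly match close nodes and promote one node from each pair. A node withdraws when it hears a higher level. We prove that the survivors cannot be too close together, after which their separation can be doubled step by step. Elimination by levels and doubling were used with coordinates in [2]. Close pairs, and the filter that rejects distant partners, come from [1].

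**Small radius.** Broadcast needs clusters of small constant radius. A node that hears a center over many other nearby transmitters knows that this center is close. Such tests can fail for a long time only near a chain of nodes whose distances grow geometrically. We cross such a chain at constant amortized cost per node when $\lambda=O(1)$, by letting each node count the tests that other nodes spoil. Deliberate collisions have been used as a source of information in [11] and [6, 7].

**Local broadcast.** In a crowded area, a random set of transmitters contains a node heard by one of a few fixed listeners, except with probability $\Delta^{-\Omega(1)}$. A union bound in the style of [10] therefore gains $\Omega(\log\Delta)$ bits per round.

**Global broadcast.** The lower bound of [1] spaces its obstacles $\Delta^{1/\alpha}$ hops apart to prevent helpful interference. Our algorithm exploits that interference. A crowd of $m$ nodes that has delayed the broadcast afterwards acts as a jammer, which prevents long delays for the next $\Omega(m^{1/\alpha})$ hops.

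### 1.5 Organization of the paper

Sections 2 and 3 collect the tools. Section 4 gives the clustering algorithm and reduces the radius. Section 5 treats broadcast, and Section 6 proves the lower bounds.

## 2 Preliminaries

We write $B(x,r)$ for a closed ball, and logarithms are binary. A set is *$\rho$-separated* if its pairwise distances are at least $\rho$. It is *sparse* if it is $(1-\varepsilon)$-separated. The *interference* of a set $S$ at $u$ is $\sum_{w\in S}d(u,w)^{-\alpha}$.

In the upper bounds we assume that $\Delta$ exceeds a sufficiently large constant, increasing $\Delta$ and $N$ if necessary. Put
$$\tau=\log^4\Delta\,\log N,\qquad \mu=\lceil\log N/\log\Delta\rceil .$$

**Fact 1.**

1. For $R\ge1$, a $\rho$-separated set has $O(R^2)$ points in $B(u,R\rho)$. Its other points cause interference $O(R^{2-\alpha}\rho^{-\alpha})$ at $u$.
2. For a set of density $\Gamma$, the points outside $B(u,R)$ cause interference $O(\Gamma R^{2-\alpha})$ at $u$ if $R\ge1$, and $O(\Gamma R^{-\alpha})$ if $R\le1$.
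3. If $u$ hears $v$ while $w\ne v$ transmits, then $d(u,v)<\beta^{-1/\alpha}d(u,w)$.
4. If $u$ hears $v$, it still does when some other transmitters are silenced.

The first two items follow by packing and summing over annuli. The last two follow from (1). We often use Fact 1 without mention.

## 3 Combinatorial Tools for SINR communication

### 3.1 Combinatorial tools

**Lemma 1.**

(a) For every integer $Q\ge2$ there are functions $h_1,\dots,h_\ell:[N]\to[Q]$, with $\ell=O(Q\log N)$, such that any two distinct IDs agree under at most $2\ell/Q$ of them.

(b) For every constant $\kappa$ there is a family of $O(\log N)$ functions $[N]\to\{0,1,2\}$ that realizes every assignment of values to at most $\kappa$ IDs.

*Proof.* Choose the functions at random. In (a), a given pair fails with probability at most $e^{-\ell/(3Q)}$. In (b), each function realizes a given assignment with probability at least $3^{-\kappa}$. Take union bounds. ∎

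We call the family in (a) a *$Q$-code* and repeat it cyclically. The value $h_j(v)$ is the *color* of $v$ in *frame* $j$. A *period* consists of $\ell$ consecutive frames.

A *box graph* on a set of IDs is obtained by assigning to each ID a point and an axis-parallel square containing it. The square may be the whole plane. Two IDs are adjacent if the point of each lies in the square of the other.

There are at most $\Delta^{6\Delta}$ box graphs on a given set of at most $\Delta$ IDs. Indeed, sort the points by each coordinate. The graph is determined by the two ranks of every point and the two intervals of ranks spanned by its square.

**Lemma 2.** There is a constant $c_0$ such that, whenever $c_0\Delta\mu\le T\le N^3$, there are sets $S_1,\dots,S_T\subseteq[N]$ with the following properties.

(a) Each ID belongs to at most $2\Delta^{-0.9}T$ of the sets.

(b) Let $X^*\subseteq X\subseteq[N]$, with $|X^*|\ge\Delta^{0.95}$ and $|X|\le\Delta$. Let $G$ be a box graph on $X$ with at most $\Delta^{1.75}$ edges. Let $H_1,\dots,H_T\subseteq X$ be such that $\{t:v\in H_t\}$ is an interval, possibly empty, for every $v$. Then for all but at most $T/4$ of the indices $t$ with $|H_t|\le\Delta^{0.85}$, the set $S_t$ meets $X^*$, avoids $H_t$, and contains no edge of $G$.

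*Proof.* Put each ID in each set independently with probability $\Delta^{-0.9}$. Since $\Delta^{-0.9}T\ge c_0\log N$, Chernoff's bound gives (a) with probability greater than $1/2$.

Fix the data in (b). Each relevant index fails, independently, with probability at most
$$e^{-\Delta^{0.05}}+\Delta^{0.85-0.9}+\Delta^{1.75-1.8}\le3\Delta^{-0.05}.$$
So more than $T/4$ indices fail with probability at most
$$2^T(3\Delta^{-0.05})^{T/4}\le\Delta^{-T/100}\le N^{-c_0\Delta/100}.$$
There are at most $(N+1)^\Delta\,2^\Delta\,\Delta^{6\Delta}(T+1)^{2\Delta}=N^{O(\Delta)}$ choices of data. A large $c_0$ completes the proof. ∎

### 3.2 Basic communication under SINR interference model

Let $r_0=1-\varepsilon/2$. A node *announces* a message if it delivers the message directly to every node within distance $r_0$.

**Lemma 3.** All nodes of a sparse set can announce $s\le N$ messages each in $O(s+\log N)$ rounds.

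*Proof.* Choose a constant $R\ge3$ such that members of the set outside $B(v,R)$ cannot stop $v$ from being heard in $B(v,r_0)$. Let $M=O(1)$ bound the number of members in a ball of radius $R$.

Use a $4M$-code, with one round per color in each frame. In at least half of the frames of a period, no other member in $B(v,R)$ has the color of $v$. In those frames $v$ is heard throughout $B(v,r_0)$.

Run $\lceil2s/\ell\rceil$ periods. View the messages of $v$ as the coefficients of a polynomial over a prime field of size $N^{O(1)}$. In frame $j$, node $v$ sends its ID and the value of the polynomial at $j$. Any $s$ values determine the messages. ∎

### 3.3 Matching close nodes

The procedure $\mathrm{Match}(X)$ takes $O(\log N)$ rounds. Each node of $X$ has a weight. We use the family of Lemma 1(b) with a sufficiently large constant $\kappa$.

1. *Filtering.* For each function $f$, the nodes of $X$ with value $1$ transmit their IDs. A node *rejects* an ID $z$ if it hears a node other than $z$ in a round with $f(z)=1$.
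2. *Handshakes.* Three rounds are used for each $f$.
   - Unmatched nodes with value $1$ send their IDs and weights.
   - An unmatched node with value $2$ that heard a node it has not rejected sends a reply addressed to that node, including its own ID and weight.
   - A node that hears a reply addressed to it, from a node it has not rejected, confirms the reply. The two nodes are now matched.

By Fact 1.4 every confirmation arrives. Thus the pairs form a matching, and both partners know each pair. The heavier partner is the *winner*, with ties broken by ID. It adds the loser's weight to its own.

Let $\nu(v)$ be the distance from $v\in X$ to the nearest other node of $X$.

**Lemma 4.** Let $X$ have density at most $\Delta$, and let $v\in X$.

(a) If $\nu(v)\le1/\Delta$, some matched pair lies in $B(v,2\Delta\nu(v))$.

(b) If $X$ is $\rho$-separated and $\nu(v)\le\min\{2\rho,1-\varepsilon\}$, some matched pair lies in $B(v,O(\rho))$.

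*Proof.* In (a) put $A=\Delta$. In (b) let $A$ be a large constant. In both cases $1-1/A\ge\beta^{-1/\alpha}$.

Choose $u\in X$ minimizing $d(v,u)+A\nu(u)$. Put $\xi=\nu(u)$, and let $u'$ be a nearest node to $u$. Minimality gives
$$\xi\le\nu(v),\qquad d(v,u)\le A\nu(v),\qquad \nu(w)\ge \xi-d(u,w)/A\quad\text{for all }w\in X.$$
In particular $\nu(u')\ge\beta^{-1/\alpha}\xi$. By Fact 1.3, neither of $u,u'$ rejects the other.

In case (b), all of $X$ is $\xi/2$-separated. In case (a), its part in $B(u,\Delta\xi/2)$ is $\xi/2$-separated, and the rest causes interference $O(\Delta^{1-\alpha}\xi^{-\alpha})$ at $u$ and $u'$.

Hence, for a large constant $R$, the set $F=X\cap B(u,R\xi)$ has constant size, and $X\setminus F$ causes interference at most $\beta^{-1}(1-(1-\varepsilon)^\alpha)\xi^{-\alpha}$ at $u$ and $u'$. Since $\xi\le1-\varepsilon$, each of these two nodes hears the other whenever the other is the only transmitter in $F$. We take $\kappa$ larger than the bound on $|F|$.

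For each $z\in X\setminus F$, there is a filtering round in which $z$ transmits and $u'$ is the only transmitter in $F$. So $u$ rejects $z$, and by symmetry so does $u'$. Thus $u$ and $u'$ can be matched only inside $F$.

Finally, some $f$ has $f(u)=1$, $f(u')=2$ and value $0$ on the rest of $F$. If both nodes are still unmatched at that handshake, they are matched to each other. Therefore some pair lies in $F\subseteq B(v,(A+R)\nu(v))$. ∎

## 4 Network sparsification and its applications

### 4.1 Sparsification

Choose $L=O(\log\Delta)$ so that every ball of radius $L$ contains fewer than $2^L$ nodes. This is possible because such a ball contains $O(\Delta L^2)$ nodes. The procedure $\mathrm{Sparsify}(X)$ has two stages, each starting with all weights equal to $1$.

1. Put $X_0=X$. For $0\le i<L$, let $X_{i+1}$ be the set of winners of $\mathrm{Match}(X_i)$. Discard each node of $X$ that hears a message during a call in which it does not participate.
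2. Call Match $O(\log^2\Delta)$ times on the remaining nodes. After each call discard only the losers.

**Lemma 5.** In $O(\log^2\Delta\log N)$ rounds, $\mathrm{Sparsify}(X)$ produces a sparse set $Y\subseteq X$ such that every node of $X$ is within distance $2L$ of $Y$.

*Proof.* *Distance to $Y$.* In either stage, attach each loser to its winner. This is union by size, so a tree of height $h$ has at least $2^h$ nodes. They all lie within distance $h$ of the root. Hence no tree reaches height $L$. Also $X_L=\emptyset$, since a node of $X_L$ would have $2^L$ nodes within distance $L$.

The *level* of a node is the last $i$ for which it belongs to $X_i$. A node discarded in Stage 1 is within distance $1$ of a node of higher level, and so within distance $L$ of a survivor. Stage 2 adds at most $L$, by the bound on heights.

*Separation after Stage 1.* Suppose that survivors $v\ne v'$ satisfy $d(v,v')\le\Delta^{-3L}$. Let $i$ be the level of $v$, and assume that the level of $v'$ is at least $i$. Put $\rho_j=\Delta^{3(j-i)}d(v,v')$. We show that $B(v,\rho_j)$ contains two nodes of $X_j$ for $i\le j\le L$, which contradicts $X_L=\emptyset$.

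This holds for $j=i$. Suppose it holds for some $j<L$. Since $\rho_j\le\Delta^{-3}$, Lemma 4(a) gives a winner $w\in X_{j+1}\cap B(v,5\Delta\rho_j)$. In particular $j+1<L$, so $\mathrm{Match}(X_{j+1})$ is executed.

If $w$ were the only node of $X_{j+1}$ in $B(v,\rho_{j+1})$, the right side of (1) for its transmissions to $v$ would be $O(\Delta\rho_{j+1}^{-\alpha})$. The left side is at least $(\Delta^2/5)^\alpha\rho_{j+1}^{-\alpha}$. Then $v$ would hear $w$ and be discarded. This proves the induction step, so the survivors are $\Delta^{-3L}$-separated.

*Stage 2.* Suppose the current set is $\rho$-separated. If some node $v$ still has $\nu(v)\le\min\{2\rho,1-\varepsilon\}$ after $k$ further calls, then by Lemma 4(b) each of these calls discarded a node of $B(v,O(\rho))$. Thus $k=O(1)$. So $O(1)$ calls either double the separation or make the set sparse, and $O(L\log\Delta)$ calls suffice. ∎

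### 4.2 Clustering algorithm

**Theorem 1.** Any set of density at most $\Delta$ can be clustered in $O(\log^4\Delta\log N)$ rounds. If all its nodes are known to be neighbors, $O(\log\Delta\log N)$ rounds suffice.

*Proof.* Repeat the following step. Run Sparsify on the unassigned nodes. The resulting nodes become centers and announce their IDs. Each unassigned node that hears a center joins it.

New centers are farther than $r_0$ from all old ones, so the set of all centers is sparse. A node that is unassigned after $k$ steps has $k$ centers within distance $2L$. Hence $O(L^2)$ steps suffice.

For the second statement, run only Stage 1. If $|X_i|\ge2$, then $X_{i+1}\ne\emptyset$ by Lemma 4(b) applied to a closest pair. So the last nonempty $X_i$ is a single node. All other nodes hear it, and it is the only survivor. ∎

We call a run of the general algorithm an *election*, and its centers *pivots*. An election takes $O(\tau)$ rounds. Its pivots form a sparse set and have announced themselves. Every other participant has heard a pivot.

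**Corollary 1.** All nodes of a set of density at most $\Gamma\le\Delta$ can announce one message each in $O(\Gamma\tau)$ rounds.

*Proof.* Hold $\lceil\Gamma\rceil$ elections, each among the nodes not yet elected, and let the pivots announce their messages. A node that is never elected would have more than $\Gamma$ nodes in its unit ball. ∎

### 4.3 Reduction of radius of clusters

Fix a constant $0<\delta\le1/2$. The procedure $\mathrm{Block}(U)$ *covers* some nodes of a set $U$ of density at most $\Delta$. Put $K=\lceil\delta^{-\alpha}\rceil$ and $g=\lceil\Delta^{1/6}\rceil$. Let $C$ be a large constant depending on $K$, and let $W\ge2K$ be a large constant depending on $C$.

Only uncovered nodes take part in elections, and each pivot is covered by itself. A node *knows* an election if it heard the announcement of one of its pivots. The block starts with $K$ *initial* elections among all uncovered nodes. At any time, the *window* consists of the initial elections and the $W$ most recent ones.

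**Tests.** After every election, one round is used for each set of $K+1$ elections in the window. In that round all their pivots transmit. An uncovered node that knows all these elections and hears a pivot becomes covered by that pivot.

Such a node has at least $K$ other transmitters within distance $1$. By (1), its pivot is within distance $\delta$. From now on, "after an election" means after these $O(1)$ test rounds.

**Phases.** The initial elections are followed by $g^2$ phases, each with three steps.

1. *Probing.* Take the next $\lceil\log N/\sqrt g\,\rceil$ frames of a $Q$-code, where $Q=24g$. Use one round for every frame, initial election and color. In that round the pivots of the election transmit together with the uncovered nodes of the color. An uncovered node is *marked* for this phase if there is a frame in which, for every initial election, it fails to hear a pivot for at least $g$ colors.
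2. Hold $2K$ elections among the marked uncovered nodes.
3. Hold $k_0=\lceil4\log\Delta\rceil$ *runs*. A run consists of $W$ elections among all uncovered nodes.

**Lemma 6.** A block takes $O(\lambda\sqrt\Delta)$ rounds, and its pivots have density $O(\Delta^{1/3}\log\Delta)$. If $x\in U$ remains uncovered, the block covers $\Omega(\sqrt\Delta)$ nodes within distance $O(1)$ of $x$.

*Proof.* A phase contains $O(\log\Delta)$ elections and takes $O(g+\sqrt g\log N+\tau\log\Delta)=O(\lambda g)$ rounds. This gives the first two statements.

For the last one, let $\sigma(v)\le1$ be the distance from $v\in U$ to the nearest initial pivot. We need three claims.

*Claim 1. Let $v$ be uncovered after an election, and let $a$ be a pivot of an election in the window. Then fewer than $K$ elections of the window are known to $v$ and have no pivot in $B(v,C\,d(v,a))$.*

Put $\xi=d(v,a)$. The claim is trivial if $C\xi\ge1$. Otherwise $v$ knows the election of $a$. Suppose there are $K$ such elections, and consider their test together with the election of $a$. The other pivots of the latter cause interference $O(1)$ at $v$. So the right side of (1) is $O(K(C\xi)^{-\alpha})<\xi^{-\alpha}$. Then $v$ hears $a$ and is covered, a contradiction.

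*Claim 2. If $v$ is uncovered after a run, that run has a pivot $v'$ with $d(v,v')\le C\sigma(v)$ and $\sigma(v')\le\sigma(v)/2$.*

By Claim 1, more than $W-K$ elections of the run have a pivot in $B(v,C\sigma(v))$. Take one pivot from each. For large $W$, two of them are within distance $\sigma(v)/(2C)$. Call the earlier one $a$ and the later one $v'$. Just before its election, $v'$ was uncovered and knew all $K$ initial elections. By Claim 1 applied to $v'$ and $a$, some initial pivot is within distance $\sigma(v)/2$ of $v'$.

*Claim 3. If $v$ is marked and $\sigma(v)\le1/\Delta$, then $B(v,\Delta\sigma(v))$ contains at least $g$ nodes that were uncovered at the start of the phase.*

Consider the frame that marks $v$ and the election of its nearest initial pivot. If a color has no uncovered node in this ball, the right side of (1) in its round is $O(1+\Delta^{1-\alpha}\sigma(v)^{-\alpha})$, and $v$ hears that pivot. So at least $g$ colors occur in the ball.

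**Finding a node that is often marked.** Apply Claim 2 repeatedly, starting from $v_0=x$ and the last run, and moving back one run each time. We get distinct nodes $v_0,v_1,\dots$ with
$$\sigma(v_k)\le2^{-k},\qquad d(v_k,v_{k'})\le2C\sigma(v_k)\quad\text{for }k'>k.$$
Let $y=v_{k_0}$, so that $\sigma(y)\le\Delta^{-4}$ and $d(x,y)\le2C$. Let $Z$ consist of the next $z=2Q\lceil(2C)^\alpha\rceil$ nodes. Since $k_0+z=O(g)$, the node $y$ and all of $Z$ are uncovered throughout the first half of the phases.

In a given frame, let $z_q$ be the number of nodes of $Z$ with color $q$. The average of $\sum_qz_q^2$ over a period is at most $z+2z^2/Q\le3z^2/Q$. So at least half of the frames of a period are *good*, meaning that this sum is at most $6z^2/Q$.

The colors with $z_q\ge z/(2Q)$ contain at least $z/2$ nodes. In a good frame, Cauchy–Schwarz shows that there are at least $Q/24=g$ such colors. Each of them causes interference at least $\sigma(y)^{-\alpha}$ at $y$, so $y$ hears no initial pivot in its rounds. Thus a good frame marks $y$. A period lasts only $O(g^{3/2})$ phases, so $y$ is marked in $\Omega(g^2)$ phases of the first half.

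**Each such phase covers $g$ nodes near $y$.** Among the nodes uncovered after its Step 2, let $u$ minimize
$$\psi(u)=d(u,y)+\Delta^2\sigma(u).$$
Comparison with $y$ gives $d(u,y)\le\Delta^{-2}$ and $0<\sigma(u)\le\Delta^{-4}$.

The node $y$ took part in all $2K$ elections of Step 2. By Claim 1, at least $K$ of them have a pivot within distance $C\sigma(y)$ of $y$. These pivots are within distance $r_0$ of $u$, so $u$ knows these elections. By Claim 1 again, one of them has a pivot $y'$ within distance $C\sigma(u)$ of $u$.

This $y'$ is marked, and $\sigma(y')\le(C+1)\sigma(u)$. Claim 3 gives $g$ nodes $v$, uncovered at the start of the phase, for which both $d(v,u)$ and $\sigma(v)$ are $O(\Delta\sigma(u))$.

Suppose that one such $v$ is still uncovered at the end of the phase. Applying Claim 2 through the $k_0$ runs gives a node $v'$, uncovered after Step 2, with
$$\sigma(v')\le\Delta^{-4}\sigma(v)\le\sigma(u)/2,\qquad d(v',u)=O(\Delta\sigma(u)).$$
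Then $\psi(v')\le\psi(u)+O(\Delta\sigma(u))-\Delta^2\sigma(u)/2<\psi(u)$, a contradiction.

Hence the block covers $\Omega(g^3)=\Omega(\sqrt\Delta)$ nodes of $B(x,2C+1)$. ∎

**Theorem 2.** For every constant $0<\delta\le1/2$, one can compute in $O(\lambda\Delta)$ rounds a set $P$ of density at most $\Delta^{0.1}$ such that each node $v$ knows a node $p(v)\in P$ within distance $\delta$.

*Proof.* Run blocks with parameter $\delta/22$ on the uncovered nodes. A ball of constant radius has $O(\Delta)$ nodes, so $O(\sqrt\Delta)$ blocks cover everything. Their pivots have density $O(\Delta^{5/6}\log\Delta)\le\Delta^{0.9}$.

Apply the same procedure to the pivots, with this smaller density bound, and continue for $22$ levels in total. Since $0.9^{22}<0.1$, the last level can serve as $P$. Finally, go through the levels in reverse order, letting the pivots of each level announce their representatives in $P$. By Corollary 1 this takes $O(\Delta^{0.9}\tau)=O(\lambda\Delta)$ rounds. ∎

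## 5 Communication problems

### 5.1 Local broadcast

Compute $P$ by Theorem 2, with the constant $\delta$ chosen in the next proof. This takes $O(\lambda\Delta)=O(\Delta\mu)$ rounds. Nodes with the same value of $p(v)$ form a *class*, which has diameter at most $2\delta$. Put $s=\lceil\Delta^{0.2}\rceil$.

We first show how to serve nodes that have already been identified. The difficulty is that two groups may interfere although they cannot exchange messages.

**Lemma 7.** Suppose that each node of a sparse set of *heads* has a *group* of $s$ other nodes within distance $2\delta$. Suppose also that each member knows its head and its index in the group. Then in $O(s\mu)$ rounds every member can transmit a message that all its neighbors hear.

*Proof.* Using Fact 1, choose constants in the following order.

- Choose $\delta_1\le(1-\varepsilon)/4$ and $R\ge3$ with two properties, valid whenever $2\delta\le\delta_1$ and at most one member per group transmits. A transmitting member with head $z$ is always heard in $B(z,\delta_1)$. It is heard by all its neighbors if no other group with head in $B(z,R)$ transmits. Put $\delta=\min\{\delta_1/2,\varepsilon/6\}$.
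- Put $K_0=\lceil(2(R+2)/\delta_1)^\alpha\rceil$, which is at most $s$.
- Choose $R'\ge R$ so that $z$ is heard in $B(z,r_0)$ if the only other transmitters are heads outside $B(z,R')$ and at most $K_0$ members of each of their groups.
- Let $M$ bound the number of heads in a ball of radius $R'$, and fix an $8M$-code.

**Sensing.** Use one round for each frame of a period and each ordered pair of distinct colors $(q,q')$. In that round the heads of color $q$ transmit. So do the first $K_0$ members of each group whose head has color $q'$.

Let $u\in P$ hear a head $z$ at least once. We say that $u$ *suspects* an ID $b\ne z$ if it fails to hear $z$ in round $(h_j(z),h_j(b))$ of every frame $j$ in which these colors differ. Two properties hold.

(i) If $d(u,z)\ge\delta_1/2$, then $u$ suspects every other head in $B(z,R)$. Indeed, $K_0$ members of its group transmit within distance $R+2$ of $u$.

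(ii) If $0<d(u,z)\le r_0$, then $u$ hears $z$ and suspects only heads in $B(z,R')$. Indeed, in at least three quarters of the frames no other head in this ball has the color of $z$. In such a frame, $u$ hears $z$ whenever $q'$ is not the color of a head in the ball. Any ID that is not such a head has such a color in at least three quarters of the frames.

**Reporting.** For each of the $O(1)$ heads it has heard, a node of $P$ announces its list of suspects if the list has at most $M$ entries. A head $z$ merges the lists it receives about itself one at a time, stopping as soon as the union has more than $M$ entries. Call the result $E(z)$. Then $|E(z)|\le2M$, and $z$ announces $E(z)$.

**Transmission.** A frame is *safe* for $z$ if no ID in $E(z)$ has the color of $z$. At least half of the frames of a period are safe. Run $\lceil2s/\ell\rceil$ periods, with one round per color in each frame. The $i$th member transmits in the $i$th safe frame, in the round of its head's color.

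Let $w$ be a neighbor of a member with head $z$. If $d(w,z)\le\delta_1$, it hears that member. Otherwise $u=p(w)$ satisfies
$$\delta_1/2\le d(u,z)\le1-\varepsilon+3\delta\le r_0 .$$
By (i) and (ii), the list of $u$ reaches $z$ and contains all other heads in $B(z,R)$. If this list is not merged, then $|E(z)|>M$. In that case, by (ii), some merged list came from a node farther than $r_0$ from $z$. By (i), that list also contains all other heads in $B(z,R)$. So $E(z)$ always contains them, and $w$ hears the member.

The total time is $O(s+\Delta^{0.1}\tau)=O(s\mu)$, by Lemma 3 and Corollary 1. ∎

**The algorithm.** Take the sets of Lemma 2, where $T=\Theta(\Delta\mu)$ has a sufficiently large constant and is a multiple of $s\mu$. Initially every node is *pending* and has an empty list.

1. In step $t=1,\dots,T$, each pending node $v\in S_t$ transmits its ID and $p(v)$. Any node that hears a member of its own class adds that member to its list.
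2. After every $s\mu$ steps, perform a *service*. Hold an election among the nodes whose lists have at least $s$ IDs. Each pivot becomes a head and announces $s$ IDs from its list, which form its group. Receivers delete these IDs from their lists. The groups run Lemma 7, and their members stop being pending.
3. At the end, the pending nodes announce their messages by Corollary 1, with $\Gamma=O(\Delta^{0.95})$.

An announcement reaches the whole class of the head, so served nodes disappear from all lists. Each group therefore consists of $s$ nodes that were not served before.

**Theorem 3.** Local broadcast can be performed in $O(\Delta\log N/\log\Delta)$ rounds.

*Proof.* There are $O(\Delta/s)$ services, each taking $O(s\mu)$ rounds. The last part takes $O(\Delta^{0.95}\tau)=O(\Delta\mu)$ rounds. It remains to justify the density bound used there.

Suppose that some ball $B(x,1/4)$ contains at least $2\Delta^{0.95}$ nodes that stay pending through all $T$ steps. Let $X$ be the set of all nodes in $B(x,1)$. It meets $O(\Delta^{0.1})$ classes. We construct data for Lemma 2(b).

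Put $m=\lceil\Delta^{0.4}\rceil$ and $A=\Delta^{0.1}$. For $v\in X$, let $r(v)$ be the least radius such that $B(v,r(v))$ contains at least $m$ nodes of $X$ from the class of $v$. Call the set of these nodes $F(v)$. If there is no such radius, put $r(v)=\infty$. By definition:

$(*)$ A region of diameter less than $\rho$ contains, from each class, fewer than $m$ nodes with $r(v)\ge\rho$.

*The set $X^*$.* By $(*)$, only $O(\Delta^{0.4}\cdot m\cdot\Delta^{0.1})=O(\Delta^{0.9})$ nodes have $r(v)>\Delta^{-0.2}$. Let $X^*$ consist of the nodes of $B(x,1/4)$ that stay pending and have $r(v)\le\Delta^{-0.2}$. Then $|X^*|\ge\Delta^{0.95}$.

*The graph $G$.* Give $v$ the square centered at $v$ with half-side $Ar(v)$. Charge each edge to an endpoint with the smaller value of $r$. By $(*)$, a node with finite $r(v)$ is charged $O(A^2m\Delta^{0.1})$ times. Only $O(m\Delta^{0.1})$ nodes have $r(v)=\infty$. So $G$ has $O(\Delta^{1.7})\le\Delta^{1.75}$ edges.

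*The sets $H_t$.* Scan the nodes with finite $r(v)$ in nondecreasing order of $r(v)$. Keep $v$ if $F(v)$ is disjoint from the sets of all nodes kept so far. The resulting set $\Lambda$ has at most $\Delta^{0.6}$ nodes. Every $v$ with finite $r(v)$ has a member of $\Lambda$ from its own class within distance $2r(v)$.

Let $H_t$ consist of $\Lambda$ and of those nodes of $X$ that are on the list of some member of $\Lambda$ just after step $t$. A listed node leaves the lists only when it is served, and then for good. So the interval condition holds.

*Choice of a step.* We exclude three sets of steps, each of size at most $T/4$.

- Steps with $|H_t|>\Delta^{0.85}$. After such a step some member of $\Lambda$ has at least $s$ IDs, so the next service removes $s$ pending nodes from $B(x,3)$. There are $O(\Delta/s)$ such services, and hence $O(\Delta\mu)\le T/4$ such steps.
- The exceptional steps of Lemma 2(b).
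- Steps whose load exceeds four times the average. Here the *load* is $\sum_w(1+d(x,w))^{-\alpha}$, summed over all nodes with IDs in $S_t$. By Lemma 2(a), the average load is $O(\Delta^{0.1})$.

Fix a remaining step $t$. Among the transmitters in $X$, let $v$ minimize $d(x,v)+Ar(v)$. Some node of $X^*$ transmits, so the minimum is at most $1/2$.

No other transmitter $v'$ is within distance $Ar(v)/2$ of $v$. Indeed, such a node would lie in $X$ and in the square of $v$. Since $vv'$ is not an edge, we would have $Ar(v')<d(v,v')$. Then
$$d(x,v')+Ar(v')<d(x,v)+2d(v,v')\le d(x,v)+Ar(v),$$
contrary to the choice of $v$.

Let $u\in\Lambda$ be in the class of $v$ and within distance $2r(v)$ of it. Since $S_t$ avoids $H_t$, the node $u$ listens. Put $\rho=Ar(v)/4\le1/8$. Every other transmitter $w$ has $d(u,w)\ge\rho$, and so $1+d(x,w)\le3d(u,w)/\rho$.

The right side of (1) is therefore $O(\Delta^{0.1}\rho^{-\alpha})$. The left side is at least $(A/8)^\alpha\rho^{-\alpha}=\Omega(\Delta^{0.2}\rho^{-\alpha})$. So $u$ hears $v$, and $v\in H_t\cap S_t$. This is a contradiction. ∎

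### 5.2 Global broadcast

Every message now also carries the source message and the round number. Put $\delta=\min\{\varepsilon/2,1/4\}$ and $b=\lceil\Delta^{1/4}\rceil$. A node is *done* once some node within distance $\delta$ of it has completed an announcement. All neighbors of a done node are awake.

We interleave three processes, giving each every third round. A newly woken node waits for the start of the next block or step before joining.

**Covering.** Run blocks with parameter $\delta$, one after another, on the awake uncovered nodes.

**Numbering.** In each *step*, hold an election among the awake unnumbered nodes. Each pivot takes the least positive integer that it has not heard announced as a number, and announces it. Two properties follow.

- The nodes with any given number form a sparse set.
- A node with number $k$ has, within distance $1$, earlier numbered nodes with all the numbers $1,\dots,k-1$.

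Covered nodes and numbered nodes are done. A node is *ripe* if it has announced a number, or if it is covered and has taken part in $b^3$ complete numbering steps. Every node within distance $1/4$ of a ripe node is awake.

**Jamming.** This process runs in *epochs*. Epoch $e$ serves the set $V_e$ of nodes woken during epoch $e-1$. It uses sets $J_0\subseteq\dots\subseteq J_4$, evaluated at the start of epoch $e-1$. For $i\le3$, the set $J_i$ consists of the nodes that had announced a number at most $b^i$. The set $J_4$ consists of all ripe nodes. Thus $V_e$ is at distance more than $1/4$ from $J_4$.

For each $i=0,\dots,4$, make all of $V_e$ active and repeat the following $cb$ times, for a large constant $c$. Hold an election among the active nodes. Then let its pivots transmit together with $J_i$ for one round. The pivots become inactive, as do the nodes that hear a pivot in that round.

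An epoch takes $O(b\tau)$ rounds. So we may fix $\theta=\Theta(\lambda\sqrt\Delta)$ bounding the duration of a block, a numbering step and an epoch in the interleaved execution. For a given epoch, define
$$\Phi_i(x)=\sum_{w\in J_i}(1+d(x,w))^{-\alpha}.$$

**Lemma 8.** If $x\in V_e$ and $\Phi_4(x)\ge\delta^{-\alpha}$, then $x$ is done by the end of epoch $e$.

*Proof.* Since $J_0$ is sparse, $\Phi_0(x)=O(1)$. We show that $\Phi_{i+1}(x)=O(b\,\Phi_i(x))$.

Every node of $J_{i+1}\setminus J_i$ has at least $b^i$ nodes of $J_i$ within distance $2$. For a numbered node this follows from the second property of numbering. An unnumbered node of $J_4$ has $b^3$ numbered nodes within distance $1$. Either they all belong to $J_3$, or that property applies to one of them.

A unit square contains $O(b^{i+1})$ nodes of $J_{i+1}$. Tile the plane by unit squares, and charge each square that meets $J_{i+1}\setminus J_i$ to $b^i$ nearby nodes of $J_i$. Each node is charged by $O(1)$ squares, and the summands of $\Phi$ change by a constant factor over constant distances. This proves the inequality.

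Take the least $i$ with $\Phi_i(x)\ge\delta^{-\alpha}$. Then $\Phi_i(x)=O(b)$. Consider the repetitions for this $i$. If $x$ becomes inactive, it is a pivot or hears a pivot over $J_i$. By (1), that pivot is within distance $\delta$, so $x$ is done.

For $v\in V_e\cap B(x,2)$ and $w\in J_i$ we have $1+d(x,w)\le13\,d(v,w)$. So $J_i$ causes interference $O(b)$ at $v$. Hence each pivot in $B(x,1)$ deactivates all nodes within distance $\Omega(b^{-1/\alpha})$ of it. At most $O(b^{2/\alpha})=O(b)$ pivots can therefore be elected in $B(x,1)$. As long as $x$ is active, every repetition elects one. So $x$ becomes inactive. ∎

**Lemma 9.** There are constants $c_1\ge9$ and $c_2$ with the following property. Suppose that $x$ is awake but not done throughout an interval of $t\ge c_1\theta$ rounds. Let $m$ be the number of ripe nodes in $B(x,c_2)$ at time $\theta$ before the interval ends. Then
$$t=O(\lambda\Delta)\qquad\text{and}\qquad t=O(\lambda\Delta^{1-1/\alpha}m^{1/\alpha}).$$

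*Proof.* The node $x$ stays uncovered and unnumbered. The first third of the interval contains $\Omega(t/\theta)$ complete blocks. By Lemma 6, they cover $\Omega(t/\lambda)$ nodes in a ball $B(x,c_2)$ of constant radius $c_2\ge1$. This gives $t=O(\lambda\Delta)$.

If the middle third contains $b^3$ complete numbering steps, all these nodes are ripe at its end. Then $t=O(\lambda m)$, and so $t=O((\lambda\Delta)^{1-1/\alpha}(\lambda m)^{1/\alpha})$.

Otherwise $t=O(b^3\tau)$. The middle third contains $\Omega(t/\tau)$ complete numbering steps, and each of them numbers a node of $B(x,1)$. So also $t=O(\tau m)$. Combining these bounds and using $1-1/\alpha>1/2$, we get
$$t=O\big(\tau b^{3(1-1/\alpha)}m^{1/\alpha}\big)=O\big(\tau\Delta^{-1/8}\Delta^{1-1/\alpha}m^{1/\alpha}\big).$$
Finally, $\tau\Delta^{-1/8}=O(\lambda)$. ∎

**Theorem 4.** Global broadcast can be performed in
$$O\big((D\Delta^{1-1/\alpha}+\Delta)(1+\Delta^{-1/12}\log N)\big)$$
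rounds.

*Proof.* Let $x_0,\dots,x_k$, with $k\le D$, be a path from the source to an arbitrary node. The *frontier* is the largest $i$ for which $x_i$ is awake. A *stall* is the period during which the frontier keeps one value $i<k$. It begins when $x_i$ wakes, and $x_i$ is not done while it lasts.

Call a stall *long* if it lasts at least $c_1\theta$ rounds. The other stalls take $O(D\theta)=O(\lambda D\Delta^{1-1/\alpha})$ rounds in total.

Consider consecutive long stalls at $i<i'$, and let $m$ be given by Lemma 9 for the first one. The node $x_{i'}$ wakes no earlier than the end of that stall. So the $m$ nodes were ripe at the start of the epoch in which $x_{i'}$ wakes, and they belong to the set $J_4$ that serves $x_{i'}$. Since $x_{i'}$ is not done within $2\theta$ rounds, Lemma 8 gives
$$m\,(1+c_2+i'-i)^{-\alpha}\le\Phi_4(x_{i'})<\delta^{-\alpha}.$$
Thus $m^{1/\alpha}=O(i'-i)$, and the stall at $i$ lasts $O(\lambda\Delta^{1-1/\alpha}(i'-i))$ rounds. These bounds sum to $O(\lambda D\Delta^{1-1/\alpha})$. The last long stall adds $O(\lambda\Delta)$. ∎

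## 6 Lower Bounds

Both bounds use single-hop networks that depend on a parameter $\eta$. Each pair of nodes has an integer *scale*. As $\eta\to0$, all distances tend to $0$. The ratio of two distances tends to $1$ if their scales are equal, and to $0$ if the first has the smaller scale.

Since $\beta>1$, for small $\eta$ inequality (1) reduces to the following rule.

> A listener $u$ hears $v$ exactly when $v$ is the unique transmitter whose scale to $u$ is smallest.

The inequalities behind this rule are strict. We may therefore add nodes very far away without changing any reception. In particular, both bounds also hold under the convention $N=n^{O(1)}$ of [1].

**Theorem 5.** Deterministic clustering requires $\Omega(\log\Delta\log N)$ rounds, even in single-hop networks.

*Proof.* Assume $N\ge16$. Put $h=\lfloor\log\min\{\Delta,\sqrt N/2\}\rfloor=\Omega(\log\Delta)$ and $k=\lfloor\frac12\log N\rfloor$.

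Place nodes on a line at the points $\sum_{j=1}^ha_j\eta^{h+1-j}$, where $a_j\in\{0,1\}$. They are the leaves of a complete binary tree, and the scale of two leaves is the height of their lowest common ancestor.

For $0\le j\le h$ we build a family $\mathcal F_j$ of trees of height $j$, labeled with pairwise disjoint sets of IDs. It has the following property: when any one of these trees runs the algorithm alone, none of the first $jk$ rounds has exactly one transmitter. Let $\mathcal F_0$ consist of all $N$ single nodes.

Classify the trees of $\mathcal F_j$ by which of the next $k$ rounds have exactly one transmitter. There are at most $2^k$ classes. Pair up trees within each class, and join each pair to obtain $\mathcal F_{j+1}$.

By the reception rule, one half of a joined tree affects the other only in a round in which the first has exactly one transmitter and the second has none. By induction on the rounds, this does not happen in the first $(j+1)k$ rounds. So both halves behave as if they were alone, and the joined tree has the required property.

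We have $|\mathcal F_{j+1}|\ge(|\mathcal F_j|-2^k)/2$, and hence $|\mathcal F_h|\ge N/2^h-2^k>0$. Take a tree of $\mathcal F_h$. If the algorithm finishes within $hk$ rounds, each half chooses a center, as it would alone. These two centers are closer than $1-\varepsilon$, a contradiction. ∎

The next proof adapts the Greenberg–Winograd lower bound for the multiple-access channel [9]. That bound does not apply directly, because in the SINR model a message can be heard while several nodes transmit.

**Theorem 6.** Deterministic local broadcast requires $\Omega(\Delta\log N/\log\Delta)$ rounds.

*Proof.* A node hears at most one message per round, which settles the case $N<\Delta^3$. Assume $N\ge\Delta^3$, and put $m=\lfloor\Delta/2\rfloor\ge2$.

For $1\le i\le m$, place the two nodes of *pair* $i$ at $\eta^{m+1-i}(\sqrt3/2,\pm1/2)$. Two distinct nodes from pairs $i\le j$ have scale $j$.

Give the pairs disjoint *pools* of $\lfloor N/m\rfloor$ IDs. A pair is *open* while its pool has at least $2m$ IDs. When the pool becomes smaller, we fix two of its IDs and *close* the pair. We maintain the following invariant.

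- The messages heard so far at each position do not depend on which IDs are chosen from the open pools.
- The two positions of an open pair have heard the same messages.
- No node of an open pair has been heard.

By the invariant, the next action of each ID in an open pool is determined. There are two cases.

*Case 1: in every open pool, less than a $1/m$ fraction of the IDs would transmit.* Delete those IDs. Now only closed pairs transmit, so the invariant is preserved.

*Case 2: some open pool has at least a $1/m$ fraction of IDs that would transmit.* Let $i$ be the first such pool, and keep only its transmitting IDs. Delete the transmitting IDs from all earlier open pools. Now both nodes of pair $i$ transmit, so nodes of later pairs hear nothing. A node of an earlier pair can hear only a closed pair before $i$, and the outcome depends only on those closed pairs. The invariant is again preserved.

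No pool ever falls below two IDs. In each round, the product of the pool sizes decreases by a factor of at most $m(1-1/m)^{-m}\le4m$. This product starts at no less than $(N/(2m))^m$, and it is below $(2m)^m$ once all pairs are closed. Since $N/(4m^2)\ge N^{1/3}$, closing all pairs takes at least
$$\frac{m\log N}{3\log(4m)}$$
rounds. Until then, some node has not been heard. ∎

## 7 Conclusions

Deterministic clustering takes polylogarithmic time without coordinates or carrier sensing. With it we determined the complexity of local broadcast for all densities, and matched the lower bound of [1] for global broadcast when $\Delta\ge\log^{12}N$.

Two gaps remain. For multi-hop clustering, the dependence on the density lies between $\log\Delta$ and $\log^4\Delta$. For global broadcast, the exact complexity is open when $\Delta<\log^{12}N$, and for large $\varepsilon$, where the lower bound of [1] does not apply.
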